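\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Time periodic parabolic problems and the maximum principle]
{Convergence in time periodic parabolic problems with unbounded coefficients: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lorenzi, Lunardi and Zamboni that solutions to time periodic Kolmogorov equations in $\R^d$ converge to their mean values. The proof rests on the maximum principle and on interior Schauder estimates, and it needs none of their differentiability, dissipativity and growth assumptions. We also simplify their proof that solutions and gradients decay at the same exponential rates.
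\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\A(t)\varphi=\tr\big(Q(t,\cdot)D^2\varphi\big)+\langle b(t,\cdot),\nabla\varphi\rangle,\qquad t\in\R,
\]
be uniformly elliptic operators in $\R^d$, whose coefficients are locally H\"older continuous, $T$-periodic in time and possibly unbounded. Suppose that $\A(t)V\le a-cV$ for some $a,c>0$ and some positive function $V$ that blows up at infinity. Then the problem
\begin{equation}\label{CP}
D_tu=\A(t)u\ \text{ in }(s,\infty)\times\R^d,\qquad u(s,\cdot)=\varphi\in C_b(\R^d),
\end{equation}
has exactly one bounded classical solution $u(t,\cdot)=P(t,s)\varphi$. Moreover, there is a $T$-periodic \emph{evolution system of measures}, that is, a family of Borel probability measures $\mu_s=\mu_{s+T}$ whose mean values $m_s\varphi:=\int_{\R^d}\varphi\,d\mu_s$ satisfy
\begin{equation}\label{inv}
m_t(P(t,s)\varphi)=m_s\varphi,\qquad t\ge s,\ \varphi\in C_b(\R^d).
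\end{equation}

The main theorem of Lorenzi, Lunardi and Zamboni \cite[Thms.~3.5 and 3.1]{LLZ} says that $P(t,s)\varphi-m_s\varphi$ tends to $0$, in the norm of $L^p(\R^d,\mu_t)$ and locally uniformly, both as $t\to\infty$ and as $s\to-\infty$. It includes the corresponding statement for the evolution semigroup. We obtain all of these assertions from one estimate,
\begin{equation}\label{main}
|P(t,s)\varphi(x)-m_s\varphi|\le\eps(t-s)\,V(x)\,\|\varphi\|_\infty,\qquad\lim_{\tau\to\infty}\eps(\tau)=0,
\end{equation}
which holds under the assumptions listed so far.

To prove \eqref{main} we fix a large ball and let $M$ be the upper limit of $P(t,s)\varphi(x)-m_s\varphi$ as $t-s\to\infty$, taken over all $x$ in the ball, all $s$, and all $\|\varphi\|_\infty\le1$ at once. A barrier made from $V$ carries the bound $M$ from the ball to $\R^d$. Hence a maximizing sequence converges to a solution in $\R^{1+d}$ which attains its global maximum $M$. This solution is constant in the past and has mean zero, so $M=0$.

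Two other routes to the theorem are available. The proof in \cite{LLZ} goes through global gradient estimates, two cores for the generator of the evolution semigroup, a \emph{carr\'e du champ} inequality, the decay of the gradient, and a transfer from the semigroup back to $P(t,s)$. These steps account for its additional assumptions. Lorenzi, Lunardi and Schnaubelt \cite{LLS} extended that method to nonperiodic coefficients, adding lower bounds for Green functions.

The second route treats $P(s+T,s)$ as a Markov kernel. One first shows that it has a positive density, or that it satisfies a local minorization condition. One then needs an ergodic theorem: either Doob's, for which see \cite{GN,KS,Forre}, or Harris', for which see \cite{HM}. Finally one returns to continuous time and to varying $s$. Periodic diffusions are studied through minorization in \cite{FZZ}; see also \cite{JQSY} for exponential convergence under Lyapunov conditions. In view of this route, we claim no novelty for the fact that the additional assumptions can be removed. Our contribution is the proof, which uses no positivity or lower bound for a kernel, no Harnack inequality, no coupling and no ergodic theorem.

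Its ingredients are classical. Applying the strong maximum principle to a limit of time translates is a familiar device, used for instance by Barles and Souganidis \cite{BS} for equations that are periodic in space and time. The closest works in $\R^d$ that we know concern autonomous equations: Bardi and Cesaroni \cite{BC} and Mannucci, Marchi and Tchou \cite{MMT} combine a Lyapunov function with the strong maximum principle to get Liouville theorems, and deduce large time behavior from them. Here, maximizing over all solutions of mean zero makes a Liouville theorem unnecessary. It also identifies the limit and treats $t\to\infty$ and $s\to-\infty$ together.

The convergence theorem is proved in Subsection~\ref{sub:conv}. In Subsection~\ref{sub:rates} we recover the characterization of the exponential rates in \cite[Thm.~3.6]{LLZ}. There we keep the idea of \cite{LLZ} of integrating the dissipation up to $t=\infty$, but one concave truncation replaces the study of the generator. Two examples close the paper.

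\subsection*{Notations}
$C_b$ stands for bounded continuous functions, with the sup norm $\|\cdot\|_\infty$. Functions on $\U\times\R^d$, where $\U=\R/T\mathbb Z$, are regarded as time periodic functions on $\R^{1+d}$. We write $\|\cdot\|_{p,s}$ for the norm of $L^p(\R^d,\mu_s)$, and we set $\G:=\A(t)-D_t$.

\section{Preliminaries}

\subsection{The evolution operator and the maximum principle}

The following is Hypothesis 2.1 of \cite{LLZ}.

\begin{hyp}\label{hyp1}
\begin{enumerate}[\rm (i)]
\item The entries $q_{ij}$ of $Q$ and $b_i$ of $b$ are $T$-periodic in time and lie in $C^{\alpha/2,\alpha}_{\rm loc}(\R^{1+d})$, for some $\alpha\in(0,1)$.
\item $Q$ is symmetric, and $Q(t,x)\ge\eta(t,x)I$ with $\inf\eta>0$.
\item There are $a,c>0$ and a positive $V\in C^2(\R^d)$ such that $V(x)\to\infty$ as $|x|\to\infty$ and $\A(t)V\le a-cV$ for all $t$.
\end{enumerate}
\end{hyp}

After multiplying $V$ and $a$ by the same constant, we assume that $V\ge2$.

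The objects in the statement of the theorem were constructed by Kunze, Lorenzi and Lunardi. By \cite[Thm.~2.2, Prop.~2.4, Sect.~3]{KLL}, problem \eqref{CP} has a unique bounded classical solution, the map $\varphi\mapsto P(t,s)\varphi(x)$ is integration against a probability measure, and $P(t,s)\varphi(x)$ is continuous in $(t,s,x)$. Uniqueness gives $P(t,r)P(r,s)=P(t,s)$ and $P(t+T,s+T)=P(t,s)$. A $T$-periodic evolution system of measures exists by \cite[Thm.~5.4]{KLL} and \cite[Rem.~6.8(i)]{LZ}. We fix any such system; its uniqueness will be a by-product.

By \eqref{inv}, $s\mapsto m_s\varphi$ is continuous for $\varphi\in C_b(\R^d)$. Jensen's inequality and \eqref{inv} give
\begin{equation}\label{contr}
\|P(t,s)\varphi\|_{p,t}\le\|\varphi\|_{p,s},\qquad t\ge s,\ 1\le p<\infty,
\end{equation}
so that $P(t,s)$ extends to $L^p(\R^d,\mu_s)$ by density.

We use three textbook facts on classical solutions, which depend only on Hypothesis~\ref{hyp1}(i)--(ii). The first two are the weak and the strong maximum principle \cite[Ch.~2]{F}. The third follows from the interior Schauder estimates \cite[Thm.~3.5]{F} and the Arzel\`a--Ascoli theorem.
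\begin{enumerate}
\item[(W)] Let $\Omega\subset\R^d$ be bounded and open, and let $z$ be continuous in $[t_0,t_1]\times\overline\Omega$ with $\G z\ge0$ in $(t_0,t_1]\times\Omega$. If $z\le0$ for $t=t_0$ and for $x\in\partial\Omega$, then $z\le0$.
\item[(S)] If $\G v=0$ in $\R^{1+d}$ and $v$ attains its supremum at $(t_*,x_*)$, then $v$ is constant in $(-\infty,t_*]\times\R^d$.
\item[(C)] Let $\G u_n=0$ in $(s_n,\infty)\times\R^d$, where $s_n\to-\infty$. If $(u_n)$ is uniformly bounded on compact sets, then a subsequence converges locally uniformly to a solution of $\G v=0$ in $\R^{1+d}$.
\end{enumerate}

\subsection{Gradient estimates}

The material of this subsection is needed only for the exponential rates, in Theorem~\ref{th:rates}(i) and Corollary~\ref{cor:exp}.

\begin{hyp}\label{hyp2}
The first order space derivatives of $q_{ij}$ and $b_i$ lie in $C^{\alpha/2,\alpha}_{\rm loc}(\R^{1+d})$. There are time periodic functions $r$ and $\zeta\ge0$, bounded from above, such that
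\[
\langle\nabla_xb(t,x)\xi,\xi\rangle\le r(t,x)|\xi|^2,\qquad|D_kq_{ij}(t,x)|\le\zeta(t)\eta(t,x)
\]
for all $t,x,\xi$ and all $i,j,k$.
\end{hyp}

Under Hypotheses \ref{hyp1} and \ref{hyp2}, let $1<p<\infty$ and suppose that
\[
\ell_p:=\sup_{t,x}\Big(r(t,x)+\frac{d^3\zeta(t)^2\eta(t,x)}{4\min\{p-1,1\}}\Big)
\]
is finite. Then, by \cite[Prop.~3.3 and its proof]{LZ} and \cite[Sect.~4]{KLL} respectively, there is $K=K(p)$ such that for all $t\ge s$
\begin{align}
|\nabla_xP(s+1,s)\varphi|^p&\le K^pP(s+1,s)|\varphi|^p,&&\varphi\in C_b(\R^d),\label{g1}\\
|\nabla_xP(t,s)\varphi|^p&\le e^{p\ell_p(t-s)}P(t,s)|\nabla\varphi|^p,&&\varphi\in C^1_b(\R^d).\label{g2}
\end{align}

\subsection{The evolution semigroup}

This semigroup enters our statements, but it is not a tool in the proofs. For $f\in C_b(\U\times\R^d)$ and $t\ge0$, put
\[
\T(t)f(s,x):=P(s,s-t)f(s-t,\cdot)(x),\qquad\Pi f(s,x):=m_sf(s,\cdot).
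\]
The function $\T(t)f(s,x)$ is Borel measurable in $(t,s,x)$, because $P(t,s)f(\sigma,\cdot)(x)$ is separately continuous in $(t,s,x)$ and in $\sigma$. Let $\mu(ds,dx):=T^{-1}\mu_s(dx)\,ds$, and denote by $\|\cdot\|_p$ the norm of $L^p(\U\times\R^d,\mu)$. By \eqref{contr} and Jensen's inequality, $\T(t)$ and the projection $\Pi$ extend to contractions of this space. A translation in $s$ shows that
\begin{equation}\label{fibre}
\|\T(t)(f-\Pi f)\|_p^p=\frac1T\int_0^T\|P(s+t,s)f(s,\cdot)-m_sf(s,\cdot)\|_{p,s+t}^p\,ds.
\end{equation}

\section{Asymptotic behavior}

\subsection{Convergence to the mean value}\label{sub:conv}

\begin{theorem}\label{th:main}
Under Hypothesis \ref{hyp1}, there is a nonincreasing function $\eps$ on $(0,\infty)$ such that \eqref{main} holds for all $t>s$, $x\in\R^d$ and $\varphi\in C_b(\R^d)$.
\end{theorem}

\begin{proof}
For $s\in\R$ and $\|\varphi\|_\infty\le1$, set $u_{s,\varphi}(t,x):=P(t,s)\varphi(x)-m_s\varphi$. For $t>s$, each such function $u$ satisfies
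\[
\G u=0,\qquad|u|\le2\le V,\qquad m_tu(t,\cdot)=0.
\]
Choose $R>0$ such that $V(x)\ge2a/c$ for $|x|\ge R$. For $\tau>0$ define
\[
M(\tau):=\sup\{u_{s,\varphi}(t,x):\ s\in\R,\ \|\varphi\|_\infty\le1,\ t\ge s+\tau,\ |x|\le R\}\in[0,2].
\]
As $\tau\to\infty$, $M(\tau)$ decreases to a limit $M$.

\smallskip
\noindent\emph{Step 1: a barrier.} We claim that each $u=u_{s,\varphi}$ satisfies
\begin{equation}\label{barrier}
u(t,x)\le M(\tau)+e^{-c(t-s-\tau)/2}\,V(x),\qquad t\ge s+\tau,\ x\in\R^d.
\end{equation}
Call the right-hand side $w$, and fix $t_1>s+\tau$. In the strip $s+\tau\le t\le t_1$ we have $u\le w$ for $|x|\le R$, by the definition of $M(\tau)$. The same holds for $t=s+\tau$, since $u\le V$, and for $|x|$ large, since $u$ is bounded and $V$ blows up. For $|x|>R$,
\[
\G w=e^{-c(t-s-\tau)/2}\big(\A(t)V+\tfrac c2V\big)\le e^{-c(t-s-\tau)/2}\big(a-\tfrac c2V\big)\le0.
\]
Applying (W) to $u-w$ in the annuli $R<|x|<R'$, with $R'$ large, we get \eqref{barrier}.

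\smallskip
\noindent\emph{Step 2: $M=0$.} Choose $u_n=u_{s_n,\varphi_n}$, $t_n\ge s_n+n$ and $|x_n|\le R$ such that $u_n(t_n,x_n)\to M$. By periodicity we may shift $s_n$ and $t_n$ by a common multiple of $T$, so that $t_n\in[0,T]$. Then $s_n\to-\infty$. Along a subsequence, $(t_n,x_n)\to(t_*,x_*)$ and, by (C), $u_n$ converges locally uniformly to a solution $v$ of $\G v=0$ in $\R^{1+d}$. Thus $v(t_*,x_*)=M$.

Write \eqref{barrier} for $u_n$, let $n\to\infty$, and then let $\tau\to\infty$. This gives $v\le M$ in $\R^{1+d}$. Since $t_*\ge0$, (S) yields $v(0,\cdot)\equiv M$. By dominated convergence,
\[
M=m_0v(0,\cdot)=\lim_{n\to\infty}m_0u_n(0,\cdot)=0.
\]

Finally, apply \eqref{barrier} to $\pm\varphi$ with $\tau=(t-s)/2$. As $V\ge1$, we obtain \eqref{main} with $\eps(\sigma):=M(\sigma/2)+e^{-c\sigma/4}$.
\end{proof}

The next theorem contains \cite[Thm.~3.5]{LLZ}. Its five statements are those of \cite[Thm.~3.1]{LLZ}.

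\begin{theorem}\label{th:LLZ}
Under Hypothesis \ref{hyp1}, the following hold for every $p\in[1,\infty)$.
\begin{enumerate}[\rm (i)]
\item $\lim_{t\to\infty}\|\T(t)(f-\Pi f)\|_p=0$ for all $f\in L^p(\U\times\R^d,\mu)$.
\item $\lim_{s\to-\infty}\|P(t,s)\varphi-m_s\varphi\|_{p,t}=0$ for all $t\in\R$ and $\varphi\in C_b(\R^d)$.
\item $\lim_{t\to\infty}\|P(t,s)\varphi-m_s\varphi\|_{p,t}=0$ for all $s\in\R$ and $\varphi\in L^p(\R^d,\mu_s)$.
\item $P(t,s)\varphi-m_s\varphi\to0$ locally uniformly as $s\to-\infty$, for all $t\in\R$ and $\varphi\in C_b(\R^d)$.
\item $P(t,s)\varphi-m_s\varphi\to0$ locally uniformly as $t\to\infty$, for all $s\in\R$ and $\varphi\in C_b(\R^d)$.
\end{enumerate}
Moreover, the $T$-periodic evolution system of measures is unique.
\end{theorem}

\begin{proof}
Statements (iv) and (v) are immediate from \eqref{main}. By (v), $m_s\varphi=\lim_{t\to\infty}P(t,s)\varphi(0)$, which gives uniqueness.

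For $\tau>T$ put $\delta(\tau):=\|\min\{2,\eps(\tau-T)V\}\|_{p,0}$. By dominated convergence, $\delta(\tau)\to0$ as $\tau\to\infty$. Let $\varphi\in C_b(\R^d)$ and $t-s>T$, and let $kT$ be the multiple of $T$ in $(t-T,t]$. Since $\mu_{kT}=\mu_0$, estimates \eqref{contr} and \eqref{main} give
\[
\|P(t,s)\varphi-m_s\varphi\|_{p,t}\le\|P(kT,s)\varphi-m_s\varphi\|_{p,0}\le\delta(t-s)\|\varphi\|_\infty.
\]
By \eqref{fibre}, also $\|\T(t)(f-\Pi f)\|_p\le\delta(t)\|f\|_\infty$ for $f\in C_b(\U\times\R^d)$ and $t>T$. This proves (ii), and it proves (i) and (iii) for bounded continuous data. Such data are dense, and the operators $P(t,s)-m_s$ and $\T(t)(I-\Pi)$ have norm at most $2$ between the respective $L^p$ spaces. Hence (i) and (iii) hold in general.
\end{proof}

This completes the proof of the convergence theorem.

\begin{remark}
The same argument gives a rate of Harris type. Let $\varphi\in C_b(\R^d)$ satisfy $|\varphi|\le V$. Comparison in large balls with the supersolution $e^{-c(t-s)}V+\frac ac(1-e^{-c(t-s)})$ yields $|P(t,s)\varphi|\le e^{-c(t-s)}V+a/c$. Letting $t\to\infty$ we get $|m_s\varphi|\le a/c$. Therefore $|u_{s,\varphi}|\le\kappa V$ with $\kappa:=1+a/c$, and the choice $\varphi=\min\{V,n\}$ shows that $V\in L^1(\R^d,\mu_0)$.

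Steps 1 and 2 now apply with the condition $|\varphi|\le V$ in place of $\|\varphi\|_\infty\le1$, using $\kappa V$ in the barrier and as the dominating function. So, in $C_b(\R^d)$ normed by $\|\varphi/V\|_\infty$, the operators $S(t,s):=P(t,s)-m_s$ have norm at most $\kappa$, and at most $1/2$ when $t-s$ is large. By \eqref{inv}, $S(t,\sigma)S(\sigma,s)=S(t,s)$. Iterating, we find that \eqref{main} holds with $\eps(\tau)=Ce^{-\lambda\tau}$ for some $C,\lambda>0$.
\end{remark}

\subsection{Exponential rates in $L^p$ spaces}\label{sub:rates}

We first bound a solution by its gradient at later times. The truncation in the proof is a variant of the one applied to Lyapunov functions in \cite[Sect.~3]{KLL}.

\begin{proposition}\label{pr:energy}
Assume Hypothesis \ref{hyp1}, let $Q\le\Lambda I$ in $\R^{1+d}$, and let $2\le p<\infty$. Set $C:=p(p-1)\Lambda$. Then, for $\varphi\in C_b(\R^d)$ and $f\in C_b(\U\times\R^d)$,
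\begin{align}
\|P(t,s)\varphi-m_s\varphi\|_{p,t}^2&\le C\int_t^\infty\|\nabla_xP(\sigma,s)\varphi\|_{p,\sigma}^2\,d\sigma,&&t>s,\label{e1}\\
\|\T(t)(f-\Pi f)\|_p^2&\le C\int_t^\infty\|\nabla_x\T(\sigma)f\|_p^2\,d\sigma,&&t>0.\label{e2}
\end{align}
\end{proposition}

\begin{proof}
By \cite[Lemma 3.2]{KLL}, if $\psi\in C^2(\R^d)$ is constant outside a ball, then $P(\tau,t)\psi-\psi=\int_t^\tau P(\tau,\sigma)\A(\sigma)\psi\,d\sigma$ for $t<\tau$. Integrating against $\mu_\tau$ we find $\frac{d}{d\sigma}m_\sigma\psi=-m_\sigma(\A(\sigma)\psi)$. The product rule then gives
\begin{equation}\label{FP}
m_th(t,\cdot)-m_\tau h(\tau,\cdot)=\int_t^\tau m_\sigma(\G h(\sigma,\cdot))\,d\sigma
\end{equation}
for every $h\in C^{1,2}([t,\tau]\times\R^d)$ that is constant outside a compact set.

Let $u:=P(\cdot,s)\varphi-m_s\varphi$ and $y(\sigma):=\|u(\sigma,\cdot)\|_{p,\sigma}$. By \eqref{contr} and Theorem~\ref{th:LLZ}, $y$ decreases to $0$. Choose a concave $\theta\in C^2(\R)$ which is the identity on $(-\infty,\|u\|_\infty^p]$ and is constant near $+\infty$. For $\delta>0$, formula \eqref{FP} applies to $h:=\theta(|u|^p+\delta V)$. We have $0\le\theta'\le1$, $\theta''\le0$, $\G V\le a$ and $\G|u|^p=p(p-1)|u|^{p-2}\langle Q\nabla_xu,\nabla_xu\rangle$. So the chain rule gives
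\[
\G h\le C|u|^{p-2}|\nabla_xu|^2+\delta a.
\]
Insert this in \eqref{FP} and let $\delta\to0$, so that $h\to|u|^p$ pointwise and boundedly. By H\"older's inequality and the monotonicity of $y$,
\[
y(t)^p-y(\tau)^p\le C\,y(t)^{p-2}\int_t^\tau\|\nabla_xu(\sigma,\cdot)\|_{p,\sigma}^2\,d\sigma.
\]
Letting $\tau\to\infty$ we obtain \eqref{e1}, the case $y(t)=0$ being trivial.

Now write \eqref{e1} with $\varphi=f(s,\cdot)$ and with $s+t$ in place of $t$, and take the norm of $L^{p/2}((0,T),ds/T)$. Formula \eqref{fibre} and Minkowski's integral inequality give \eqref{e2}.
\end{proof}

For $\omega\in\R$ and $1<p<\infty$, consider the following conditions. Each of them requires a constant $N$ independent of the times and of the data.
\begin{enumerate}
\item[(a)] $\|P(t,s)\varphi-m_s\varphi\|_{p,t}\le Ne^{\omega(t-s)}\|\varphi\|_{p,s}$ for $t\ge s$.
\item[(b)] $\|\nabla_xP(t,s)\varphi\|_{p,t}\le Ne^{\omega(t-s)}\|\varphi\|_{p,s}$ for $t\ge s+1$.
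\item[(a$'$)] $\|\T(t)(f-\Pi f)\|_p\le Ne^{\omega t}\|f\|_p$ for $t\ge0$.
\item[(b$'$)] $\|\nabla_x\T(t)f\|_p\le Ne^{\omega t}\|f\|_p$ for $t\ge1$.
\end{enumerate}
It suffices to consider bounded continuous data, since the operators involved then extend to $L^p$ with the same bounds. As $\Pi$ is a bounded projection, one may equivalently write $\|f-\Pi f\|_p$ on the right of (a$'$). Thus (a$'$) and (b$'$) define the sets $A_p$ and $B_p$ of \cite{LLZ}, and the next theorem contains \cite[Thm.~3.6]{LLZ}. Part (i) is proved as it is there.

\begin{theorem}\label{th:rates}
Assume Hypothesis \ref{hyp1}.
\begin{enumerate}[\rm (i)]
\item If Hypothesis \ref{hyp2} holds and $\ell_p<\infty$, then {\rm(a)} implies {\rm(b)}, and {\rm(a$'$)} implies {\rm(b$'$)}.
\item If $Q$ is bounded and $p\ge2$, then {\rm(b)} implies {\rm(a)}, and {\rm(b$'$)} implies {\rm(a$'$)}.
\end{enumerate}
\end{theorem}

\begin{proof}
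(i). Let $t\ge s+1$. Apply \eqref{g1} on $[t-1,t]$ to the datum $P(t-1,s)\varphi-m_s\varphi$, and integrate against $\mu_t$. This gives
\[
\|\nabla_xP(t,s)\varphi\|_{p,t}\le K\|P(t-1,s)\varphi-m_s\varphi\|_{p,t-1}.
\]
By \eqref{fibre}, also $\|\nabla_x\T(t)f\|_p\le K\|\T(t-1)(f-\Pi f)\|_p$ for $t\ge1$. Both implications follow.

(ii). The operators in (a) and (a$'$) have norm at most $2$. This settles the case $\omega\ge0$, as well as time intervals of length at most $1$. In the remaining case, insert (b) in \eqref{e1} and (b$'$) in \eqref{e2}, and use $\int_t^\infty e^{2\omega\sigma}d\sigma=e^{2\omega t}/(2|\omega|)$.
\end{proof}

The explicit rates of \cite[Cor.~3.8]{LLZ} follow as in that paper.

\begin{corollary}\label{cor:exp}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}, with $Q$ bounded and $\ell_2<0$. Then {\rm(a)} holds with $\omega=\ell_2$ if $p\ge2$, and with $\omega=2\ell_2(1-1/p)$ if $1<p<2$.
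\end{corollary}

\begin{proof}
For $p\ge2$ we have $\ell_p=\ell_2$. Using \eqref{g1} on $[s,s+1]$ and \eqref{g2} on $[s+1,t]$, and integrating against $\mu_t$, we get (b) with $\omega=\ell_2$. Theorem~\ref{th:rates}(ii) then gives (a). For $1<p<2$, interpolate between $p=2$ and $p=1$, where $P(t,s)-m_s$ has norm at most $2$.
\end{proof}

\section{Examples}

\subsection{An oscillating drift}
Take $Q=I$ and
\[
b(t,x)=-\big(2+\sin(2\pi t/T)\sin|x|^2\big)x.
\]
The function $V=2+|x|^2$ satisfies $\A(t)V\le2d+4-2V$, so Theorems \ref{th:main} and \ref{th:LLZ} apply. On the other hand, for $\xi=x/|x|$,
\[
\langle\nabla_xb(t,x)\xi,\xi\rangle=-2-\sin(2\pi t/T)\big(\sin|x|^2+2|x|^2\cos|x|^2\big),
\]
which is not bounded from above. Hence the dissipativity condition required in \cite{LLZ,LLS} fails.

\subsection{The Ornstein--Uhlenbeck operator}
As observed in \cite{LLZ}, the convergence need not be uniform in $\R^d$, so some weight is necessary in \eqref{main}. For $d=1$ and $\A(t)\varphi=\varphi''-x\varphi'$, each $\mu_s$ is the standard Gaussian measure $\gamma$, and
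\[
P(t,s)\varphi(x)=\int_\R\varphi\big(e^{s-t}x+\sqrt{1-e^{2(s-t)}}\,y\big)\,\gamma(dy).
\]
If $\varphi=\arctan$, then $m_s\varphi=0$, while $\|P(t,s)\varphi\|_\infty=\pi/2$ for all $t\ge s$.

\begin{thebibliography}{99}

\bibitem{BC} M.~Bardi, A.~Cesaroni: \emph{Liouville properties and critical value of fully nonlinear elliptic operators}, J. Differential Equations \textbf{261} (2016), 3775--3799.

\bibitem{BS} G.~Barles, P.E.~Souganidis: \emph{Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations}, SIAM J. Math. Anal. \textbf{32} (2001), 1311--1323.

\bibitem{FZZ} C.~Feng, H.~Zhao, J.~Zhong: \emph{Existence of geometric ergodic periodic measures of stochastic differential equations}, arXiv:1904.08091.

\bibitem{Forre} P.~Forr\'e: \emph{A direct route to Markov chain convergence via asymptotic equivalence with the target}, arXiv:2608.03353.

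\bibitem{F} A.~Friedman: Partial Differential Equations of Parabolic Type. Prentice-Hall, Englewood Cliffs, 1964.

\bibitem{GN} M.~Gerlach, R.~Nittka: \emph{A new proof of Doob's theorem}, J. Math. Anal. Appl. \textbf{388} (2012), 763--774.

\bibitem{HM} M.~Hairer, J.C.~Mattingly: \emph{Yet another look at Harris' ergodic theorem for Markov chains}, in: Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. \textbf{63}, Birkh\"auser, Basel, 2011, 109--117.

\bibitem{JQSY} M.~Ji, W.~Qi, Z.~Shen, Y.~Yi: \emph{Convergence to periodic probability solutions in Fokker--Planck equations}, SIAM J. Math. Anal. \textbf{53} (2021), 1958--1992.

\bibitem{KS} A.~Kulik, M.~Scheutzow: \emph{A coupling approach to Doob's theorem}, Rend. Lincei Mat. Appl. \textbf{26} (2015), 83--92.

\bibitem{KLL} M.~Kunze, L.~Lorenzi, A.~Lunardi: \emph{Nonautonomous Kolmogorov parabolic equations with unbounded coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 169--198.

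\bibitem{LLS} L.~Lorenzi, A.~Lunardi, R.~Schnaubelt: \emph{Strong convergence of solutions to nonautonomous Kolmogorov equations}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3903--3917.

\bibitem{LLZ} L.~Lorenzi, A.~Lunardi, A.~Zamboni: \emph{Asymptotic behavior in time periodic parabolic problems with unbounded coefficients}, J. Differential Equations \textbf{249} (2010), 3377--3418; arXiv:0908.1170.

\bibitem{LZ} L.~Lorenzi, A.~Zamboni: \emph{Cores for parabolic operators with unbounded coefficients}, J. Differential Equations \textbf{246} (2009), 2724--2761.

\bibitem{MMT} P.~Mannucci, C.~Marchi, N.~Tchou: \emph{The ergodic problem for some subelliptic operators with unbounded coefficients}, arXiv:1510.08602.

\end{thebibliography}
\end{document}
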